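\documentclass[a4paper,fleqn,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{fullpage}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\M}{\mathbb M}
\newcommand{\G}{\mathbb G}
\newcommand{\Q}{\mathbb Q}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title{On the infimum attained by rough Gaussian processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\{X(t):t\in[a,b]\}$ be a centered Gaussian process that behaves locally like a fractional Brownian motion with Hurst parameter $H\in(0,\frac12)$. Assuming that its covariance is regular and that its measure of minimal energy has a density bounded from below, we show that
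$$\PP\Big(\inf_{t\in[a,b]}X(t)>u\Big)\sim C\,u^{-(H+\frac12)^2}\exp\Big(-\frac{u^2}{2\sigma_*^2}-K u^{\frac1{1+H}}\Big),$$
as $u\to\infty$. The constants $C$ and $K$ are identified up to two factors that depend only on $H$ and play the role of Pickands' constant. The result covers fractional Brownian motion itself, for which only the order of the second term in the exponent was known. We also show that, given a high infimum, the process has a universal local limit.
\end{abstract}

\maketitle

\section{Introduction}

The tail of the supremum of a Gaussian process that is locally similar to a fractional Brownian motion (fBm) $B_H$ has been known exactly since the work of Pickands \cite{Pic}. The roughness of the paths enters through a power of the level and one universal constant. Questions about prolonged overload of a buffer, or about paths inside high excursion sets, lead instead to the infimum. D\k{e}bicki and Kosi\'nski \cite{DK} pointed out that no comparable theory exists for it. They extended Pickands' lemma to infima over shrinking intervals, and introduced the constants
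\begin{equation}\label{eq:Hinf}
\mathcal H^{\inf}_{B_H}([0,T])=\E\exp\Big(\inf_{t\in[0,T]}\big(\sqrt2B_H(t)-t^{2H}\big)\Big),
\end{equation}
which govern the infimum of Gaussian storage processes over short windows; see also \cite{DL}.

On a fixed interval the problem is of a different nature. For a centered Gaussian process $X$ with continuous paths, Adler, Moldavskaya and Samorodnitsky \cite{AMS} proved that
\begin{equation}\label{eq:log}
\log\PP\Big(\inf_{t\in[a,b]}X(t)>u\Big)\sim-\frac{u^2}{2\sigma_*^2},\qquad
\sigma_*^2=\min_\mu\Var\int_{[a,b]} X\,d\mu,
\end{equation}
where $\mu$ runs over probability measures. A minimizer $\mu_*$ is called an \emph{optimal measure}. Exact asymptotics were found by Chakrabarty and Samorodnitsky \cite{CS} for very smooth processes, and by D\k{e}bicki, Hashorva and Novikov \cite{DHN2} under local assumptions. In both cases $\mu_*$ has finite support, so that the most likely path touches the level $u$ at finitely many points.

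For rough processes the most likely path often runs along the level $u$ on the whole interval, and much less is known. Wu, Chakrabarty and Samorodnitsky \cite{WCS} bounded the correction to \eqref{eq:log}. Hashorva and Novikov \cite{HN} found the limit laws of the overshoot and of the location of the minimum. The basic example is $X=B_H$ with $0<a<b$. Its exact asymptotics are known for $H\ge\frac12$, whereas for $H<\frac12$ the best available result \cite{DHN2} is
\begin{equation}\label{eq:order}
-D_+u^{\frac1{1+H}}\le\log\PP\Big(\inf_{t\in[a,b]}B_H(t)>u\Big)+\frac{u^2}{2\sigma_*^2}\le-D_-u^{\frac1{1+H}},
\end{equation}
with unspecified $0<D_-\le D_+$. Similarly, the decay of \eqref{eq:Hinf} as $T\to\infty$ is known exactly for $H\ge\frac12$, but only on the logarithmic scale for $H<\frac12$; see \cite{DHN1}.

In this paper we obtain the exact asymptotics in this \emph{full-contact} regime. For a class of processes with $H<\frac12$ that contains fBm, the fractional Ornstein--Uhlenbeck process $e^{-Ht}B_H(e^t)$ and the Mat\'ern processes, we prove that
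\[
\PP\Big(\inf_{t\in[a,b]}X(t)>u\Big)\sim C\,u^{-(H+\frac12)^2}\exp\Big(-\frac{u^2}{2\sigma_*^2}-K u^{\frac1{1+H}}\Big),\quad\text{as }u\to\infty,
\]
with a polynomially small relative error. Here $K$ is an explicit functional of $\mu_*$ multiplied by the new constant
\begin{equation}\label{eq:K}
\mathcal K_H=-\lim_{T\to\infty}\frac1T\log\E\exp\Big(-\int_0^T\Big(B_H(t)-\inf_{s\in[0,T]}B_H(s)\Big)dt\Big).
\end{equation}

The Cameron--Martin formula reduces the problem to an fBm that is kept positive and penalized by a weighted area under its graph. For Brownian motion such problems are solved by the Markov property and Airy functions; see Ferrari and Spohn \cite{FS}. We replace these tools by two facts. First, a smooth change of time transforms one weight into another at an explicitly known cost, so the answer depends essentially on a single number, the \emph{length} of the weight. Second, distant parts of the penalized path are so weakly correlated that the logarithm of the answer must be asymptotically affine in this length.

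{\it Structure of the paper:} The penalized problem is solved in Lemma \ref{lem:main} (Section \ref{sec:lemma}), which also gives the exact decay of \eqref{eq:Hinf}. Section \ref{sec:main} contains the exact tail asymptotics (Theorem \ref{thm:main}) and the local limit of the conditioned process (Theorem \ref{thm:local}). The proofs are given in Sections \ref{sec:proofL}--\ref{sec:proofT2}.

\section{Notation}

Throughout, $H\in(0,\frac12)$, $B_H=\{B_H(t):t\in\R\}$ is a standard fBm, and
\[
\beta=H+\tfrac12,\qquad \gamma=\frac1{1+H},\qquad \eta\in(0,2H\gamma)\ \text{ is arbitrary}.
\]
Note that $1-\gamma=H\gamma$. The letters $c,C$ denote positive constants that may change from line to line.

Let $X$ be a centered Gaussian process on $[a,b]$ with continuous paths and covariance $R$. We use the following conditions.

\vspace{2mm}
\noindent\textbf{C1:}\ \ $R(s,t)=R_0(s,t)-\frac12|t-s|^{2H}R_1(s,t)$, where $R_0,R_1\in C^\infty([a,b]^2)$ are symmetric and $R_1(t,t)>0$. We put $\sigma(t)=R_1(t,t)^{1/2}$.

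\vspace{2mm}
\noindent\textbf{C2:}\ \ $\Var\int X\,d\mu>0$ for every finite signed measure $\mu\neq0$ on $[a,b]$.

\vspace{2mm}
\noindent\textbf{C3:}\ \ $\mu_*(dt)\ge c\,dt$ on $[a,b]$, for some $c>0$.

\vspace{2mm}
Under \textbf{C1}, $\Var(X(t+s)-X(t))\sim\sigma^2(t)|s|^{2H}$ as $s\to0$. Under \textbf{C2}, $\sigma_*>0$ and $\mu_*$ is unique. It satisfies (see \cite{AMS,HN})
\begin{equation}\label{eq:frostman}
\int R(t,s)\mu_*(ds)\ge\sigma_*^2\ \text{ for }t\in[a,b],\quad\text{with equality on the support of }\mu_*.
\end{equation}

Let $I=[-1,1]$, let $Y$ be the canonical process on $C(I)$, and write $f[\nu]=\int_If(t)\nu(t)\,dt$. Our reference measure is the fBm started from Lebesgue measure,
\[
\M(\cdot)=\int_\R\PP(x+B_H|_I\in\cdot)\,dx .
\]
It is $\sigma$-finite and invariant under the addition of constants. For every probability density $\omega$ on $I$, it is the product of Lebesgue measure for $Y[\omega]$ and of the law of the increments of $B_H$. For a positive integrable \emph{weight} $\nu$ on $I$ define
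\begin{equation}\label{eq:Z}
Z(\nu)=\int e^{-Y[\nu]}\,1\{Y\ge0\}\,d\M
=\frac1{\int_I\nu}\;\E\exp\Big(-\int_I\big(B_H(t)-\inf_IB_H\big)\nu(t)\,dt\Big).
\end{equation}
We denote by $\PP_\nu$ the probability measure $Z(\nu)^{-1}e^{-Y[\nu]}1\{Y\ge0\}\M$, and by $\E_\nu$, $\Cov_\nu$ its expectation and covariance. The \emph{length} of $\nu$ is
\[
N(\nu)=\int_I\nu(t)^\gamma\,dt .
\]
Finally, $w_\theta(t)=(1-t^2)^{-\theta}$ and $w=w_\beta$.

\section{A Pickands-type lemma for the infimum}\label{sec:lemma}

All our asymptotic formulas are derived from the following lemma.

\begin{lemma}\label{lem:main}
There are constants $\mathcal K_H,C_0,C_\beta\in(0,\infty)$, depending only on $H$, with the following property. Let $\theta\in\{0,\beta\}$ and $\nu=u\varphi w_\theta$, where $\varphi\in C^\infty(I)$ is positive. Then, as $u\to\infty$,
\[
Z(\nu)=C_\theta\big(u^2\varphi(-1)\varphi(1)\big)^{-p_\theta}e^{-\mathcal K_HN(\nu)}\big(1+O(u^{-\eta})\big),
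\qquad p_\theta=\frac{\beta^2}{4(1+H-\theta)},
\]
uniformly for $\log\varphi$ in bounded subsets of $C^\infty(I)$.
\end{lemma}

\begin{remark}
Take $\theta=0$, $\varphi=1$ and $T=2u^\gamma$. By \eqref{eq:Z} and self-similarity, the expectation in \eqref{eq:K} is asymptotic to a constant times $T^{1+H-\beta^2/2}e^{-\mathcal K_HT}$. Thus the limit \eqref{eq:K} exists and is the constant of the lemma. The case needed for the infimum is $\theta=\beta$, for which $p_\beta=\beta^2/2$.
\end{remark}

\begin{example}
We determine the decay of the constants \eqref{eq:Hinf}. Let $\omega=w/\int_Iw$. By \eqref{eq:PS} below with $n=0$,
\[
\int_I|t-s|^{2H}\omega(s)\,ds=\kappa:=\pi^{-1/2}\,\Gamma(\beta)\Gamma(1-H),\qquad t\in I .
\]
Put $z=\sqrt2\,(T/2)^H$, $V=B_H-B_H(-1)$ and $W(t)=zV(t)-\frac12z^2(1+t)^{2H}$. By self-similarity, \eqref{eq:Hinf} equals $\E\exp(\inf_IW)$. We have $\Cov(V(t),V[\omega])=\frac12(1+t)^{2H}$. Hence $\E e^{W[\omega]}=e^{-\kappa z^2/4}$, and under the measure tilted by $e^{W[\omega]}$ the process $W$ has the original law of $zV$. By \eqref{eq:Z}, \eqref{eq:Hinf} therefore equals $e^{-\kappa z^2/4}zZ(z\omega)$. Lemma \ref{lem:main} gives, for some $C=C(H)\in(0,\infty)$,
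\[
\mathcal H^{\inf}_{B_H}([0,T])\sim C\,T^{H(1-\beta^2)}\exp\Big(-\frac{\kappa\,T^{2H}}{2^{1+2H}}-\mathcal K_HN\big(2^{\frac12-H}\omega\big)\,T^{\frac H{1+H}}\Big),\quad\text{as }T\to\infty.
\]
The first term in the exponent is the one found in \cite{DHN1}.
\end{example}

\section{Exact asymptotics of the infimum}\label{sec:main}

Assume \textbf{C1}--\textbf{C3}. We show in Section \ref{sec:reduction} that $\sigma_*^{-2}\mu_*$ has a density $\rho$ and that the following limits exist in $(0,\infty)$:
\begin{gather*}
\rho_a=\lim_{t\downarrow a}(t-a)^\beta\sigma(t)\rho(t),\qquad
\rho_b=\lim_{t\uparrow b}(b-t)^\beta\sigma(t)\rho(t),\\
\mathcal D_X=(b-a)^H\lim_{\varepsilon\downarrow0}\frac{\PP(\sup_{[a,b]}|X/\sigma|\le\varepsilon)}{\int_\R\PP(\sup_{[a,b]}|x+B_H|\le\varepsilon)\,dx}.
\end{gather*}
The last one is given by a Fredholm determinant; see \eqref{eq:D}. Let $\mathcal C_H=2^{-H(1+\beta^2)}C_\beta$.

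\begin{theorem}[Exact asymptotics]\label{thm:main}
Under \textbf{C1}--\textbf{C3}, as $u\to\infty$,
\[
\PP\Big(\inf_{t\in[a,b]}X(t)>u\Big)=\frac{\mathcal C_H\,\mathcal D_X\,u^{-\beta^2}}{\big((b-a)\rho_a\rho_b\big)^{\beta^2/2}}
\exp\Big(-\frac{u^2}{2\sigma_*^2}-\mathcal K_Hu^\gamma\int_a^b(\sigma\rho)^\gamma\,dt\Big)\big(1+O(u^{-\eta})\big).
\]
\end{theorem}

For fBm on $[a,b]$ with $a>0$, the optimal measure was computed in \cite[Example 2.7 and Lemma A.2]{HN}:
\begin{equation}\label{eq:fbm}
\mu_*(dt)=\big((t-a)(b-t)\big)^{-\beta}\Big(k_0+\frac{\cos\pi H}{\pi}\,a^\beta b^{\beta-1}\,\frac{b-t}{t}\Big)dt,
\end{equation}
where $k_0>0$ is fixed by the total mass. In this case everything except $\mathcal C_H$ and $\mathcal K_H$ is explicit, and \eqref{eq:order} is replaced by an exact formula.

\begin{corollary}\label{cor:fbm}
For $X=B_H$ and $0<a<b$, the conclusion of Theorem \ref{thm:main} holds with $\sigma\equiv1$, with $\mu_*$ given by \eqref{eq:fbm}, and with $\mathcal D_X=(b-a)^H/(\sqrt{2\pi}\,\sigma_*)$.
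\end{corollary}

\begin{corollary}\label{cor:stat}
Let $X$ be stationary, $R(s,t)=r(t-s)$, with $r'<0<r''$ on $(0,b-a]$. If \textbf{C1} and \textbf{C2} hold, then so do \textbf{C3} and the conclusion of Theorem \ref{thm:main}.
\end{corollary}

Corollary \ref{cor:stat} applies, on every interval, to the Mat\'ern covariance $|t|^HK_H(|t|)$, where $K_H$ is the modified Bessel function. It also applies to the covariance $\cosh(Ht)-\frac12|2\sinh(t/2)|^{2H}$ of $e^{-Ht}B_H(e^t)$. Indeed, both satisfy \textbf{C1} and are mixtures of the functions $e^{-\lambda|t|}$, $\lambda>0$.

The next result describes the paths that realize a high infimum.

\begin{theorem}[Local limit]\label{thm:local}
There is a continuous, nonnegative, stationary process $\{\mathcal A_H(x):x\in\R\}$, whose law depends only on $H$ and whose mean is $\gamma\mathcal K_H$, with the following property. Assume \textbf{C1}--\textbf{C3}, let $t_0\in(a,b)$ and put $\delta_u=(u\sigma(t_0)\rho(t_0))^{-\gamma}$. Then, conditionally on $\inf_{[a,b]}X>u$,
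\[
\frac{X(t_0+\delta_u\,\cdot)-u}{\sigma(t_0)\,\delta_u^H}\longrightarrow\mathcal A_H,\quad\text{as }u\to\infty,
\]
in distribution, for the topology of locally uniform convergence.
\end{theorem}

The process $\mathcal A_H$ is a fractional counterpart of the Ferrari--Spohn diffusion \cite{FS}.

\begin{remark}
Conditions \textbf{C1} and \textbf{C2} are preserved when $X$ is divided by a smooth positive function $g$. Hence the theorems also cover curved barriers $ug(t)$, whenever $X/g$ satisfies \textbf{C3}. We do not treat optimal measures that charge only a part of the interval. Nor do we treat covariances with further singular terms, such as $\exp(-|t|^{2H})$.
\end{remark}

\section{Proof of Lemma \ref{lem:main}}\label{sec:proofL}

Sections \ref{sec:geg} and \ref{sec:time} describe how $\M$ behaves under a change of time. Sections \ref{sec:corr}--\ref{sec:decay} give estimates for $\PP_\nu$. The two parts are combined in Section \ref{sec:derive}.

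\subsection{Expansion in Gegenbauer polynomials}\label{sec:geg}

Let $L^2=L^2(I,w\,dt)$, with scalar product $\langle\cdot,\cdot\rangle$ and norm $\|\cdot\|$. Its orthonormal polynomials $e_0,e_1,\dots$ are the Gegenbauer polynomials of index $-H$. They satisfy
\begin{gather}
te_n=a_{n+1}e_{n+1}+a_ne_{n-1},\qquad a_n\ge0,\qquad 4a_n^2=1-\frac{H(H+1)}{(n-H)(n-H-1)},\label{eq:rec}\\
\mathcal Ge_n=n(n-2H)e_n,\qquad\text{where }\ \mathcal Gf=-w^{-1}\big((1-t^2)wf'\big)'.\label{eq:ode}
\end{gather}
The space $C^\infty(I)$ corresponds, with its topology, to the rapidly decreasing sequences of coefficients. The formula of P\'olya and Szeg\H o \cite{PS} states that
\begin{equation}\label{eq:PS}
-\frac12\int_I|t-s|^{2H}e_n(s)w(s)\,ds=\lambda_ne_n(t),\qquad
\lambda_n=-\frac{\pi}{2\cos\pi H}\,\frac{\Gamma(n-2H)}{n!\,\Gamma(-2H)}.
\end{equation}
For $n\ge1$, $\lambda_n$ is positive and of order $n^{-2\beta}$. Put $\alpha_0=1$ and $\alpha_n=1/\lambda_n$ for $n\ge1$. Let $\Lambda$ be the trace class operator with $\Lambda e_n=e_n/\alpha_n$. The coefficients $\langle Y,e_n\rangle$, $n\ge1$, depend only on the increments of $Y$. By \eqref{eq:PS},
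\begin{equation}\label{eq:G}
\G=c_0\,e^{-\langle Y,e_0\rangle^2/2}\,\M,\qquad c_0=\Big(\frac1{2\pi}\int_Iw\Big)^{1/2},
\end{equation}
is therefore the centered Gaussian law with covariance operator $\Lambda$. Its Cameron--Martin form is $\mathcal E(f,g)=\sum_n\alpha_n\langle f,e_n\rangle\langle g,e_n\rangle$, and we write $\mathcal E(f)=\mathcal E(f,f)$.

We use a standard fact on equivalent Gaussian measures \cite[Chapter 6]{Bog}. Let $S$ be bounded and symmetric, with $1+\Lambda^{1/2}S\Lambda^{1/2}$ positive and invertible. Then
\begin{equation}\label{eq:equiv}
\det(1+\Lambda S)^{1/2}\,e^{-\langle Y,SY\rangle/2}\,\G
\end{equation}
is the centered Gaussian law with Cameron--Martin form $\mathcal E(f)+\langle f,Sf\rangle$ and covariance $(1+\Lambda S)^{-1}\Lambda$.

Let $T_k$ be the Chebyshev polynomials, $T_k(\cos x)=\cos kx$. We need the estimate
\begin{equation}\label{eq:cheb}
\big\|T_ke_j-\tfrac12(e_{j-k}+e_{j+k})\big\|\le Ck^2j^{-2},\qquad j\ge2k\ge2 .
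\end{equation}
To prove it, let $f_m=\frac12(e_{j-m}+e_{j+m})$ for $0\le m\le k$. Since $a_n=\frac12+O(n^{-2})$, we have $f_1=tf_0+O(j^{-2})$ and $f_{m+1}=2tf_m-f_{m-1}+O(j^{-2})$ in $L^2$. The functions $T_me_j$ obey the same recursion without errors. In $f_k-T_ke_j$ each of the $k$ errors is multiplied by a Chebyshev polynomial of the second kind, which is bounded by $k$ on $I$. This gives \eqref{eq:cheb}.

\subsection{Change of time}\label{sec:time}

For an increasing $C^\infty$ diffeomorphism $\psi$ of $I$ let $U_\psi f=(\psi')^{-H}f\circ\psi$. The quasi-invariance of Wiener measure under such maps is well known, with a density involving the Schwarzian derivative; see, e.g., \cite{BCLS}. Related results for fractional Sobolev norms on the circle are due to Neretin \cite{Ner}. We need a version on an interval, with the exact value of the density at the origin.

\begin{lemma}\label{lem:quasi}
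The image of $\M$ under $U_\psi^{-1}$ equals $\big(\psi'(-1)\psi'(1)\big)^{-\beta^2/4}e^{-q_\psi(Y)}\,\M$, where $|q_\psi(f)|\le C\|f\|_\infty^2$. The constant $C$ is uniform for $\log\psi'$ in bounded subsets of $C^\infty(I)$.
\end{lemma}

\begin{proof}
For $v\in C^\infty(I)$ with $v(\pm1)=0$ let $L_vf=vf'-Hv'f$. We first show that there is a bounded symmetric operator $S_v$ on $L^2$, depending linearly and continuously on $v$, such that
\begin{equation}\label{eq:inf}
2\mathcal E(f,L_vf)=\langle f,S_vf\rangle\ \text{ for }f\in C^\infty(I),\qquad
\tr(\Lambda S_v)=-\frac{\beta^2}2\big(v'(-1)+v'(1)\big).
\end{equation}
Every such $v$ is a series in the functions $(1-t^2)T_k'$, $k\ge1$, with rapidly decreasing coefficients. So it suffices to treat $v=(1-t^2)T_k'$ and to show that then $\|S_v\|\le Ck^5$.

\emph{Step 1: the norm.} Let $L=L_v$. Its formal adjoint is $L^*f=-w^{-1}(vwf)'-Hv'f$. Using the equation $(1-t^2)T_k''-tT_k'=-k^2T_k$, and identifying functions with multiplication operators, we get
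\[
L+L^*=2\beta k^2T_k,\qquad L-L^*=2v\frac d{dt}+\frac{(vw)'}w=T_k\mathcal G-\mathcal GT_k .
\]
Put $t_{ij}=\langle e_i,T_ke_j\rangle$, $d=i-j$ and $y=\frac12(i+j)-H$. By \eqref{eq:ode},
\begin{equation}\label{eq:Lij}
L_{ij}:=\langle e_i,Le_j\rangle=(\beta k^2-dy)\,t_{ij}.
\end{equation}
Hence the form $2\mathcal E(f,Lf)$ has the symmetric matrix
\[
S_{ij}=\alpha_iL_{ij}+\alpha_jL_{ji}=(\alpha_i+\alpha_j)\Big(\beta k^2-dy\,\frac{\alpha_i-\alpha_j}{\alpha_i+\alpha_j}\Big)t_{ij}.
\]
We have $|t_{ij}|\le1$, $t_{ij}=0$ for $|d|>k$, and $\alpha_n\le C(1+n)^2$. Let $0\le d\le k$. If $j<2k$, these bounds give $|S_{ij}|\le Ck^4$. Suppose that $j\ge2k$. For $n\ge1$ we have $\alpha_{n+1}/\alpha_n=(y_n+\beta)/(y_n-\beta)$, where $y_n=n+\frac12-H$. The average of $y_j,\dots,y_{i-1}$ is $y$, so $\log(\alpha_i/\alpha_j)=2\beta d/y+O(d^3y^{-3})$. Therefore
\[
dy\,\frac{\alpha_i-\alpha_j}{\alpha_i+\alpha_j}=dy\tanh\Big(\frac12\log\frac{\alpha_i}{\alpha_j}\Big)=\beta d^2+O(k^4j^{-2}),
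\]
and $|S_{ij}|\le Cj^2(k^2-d^2)|t_{ij}|+Ck^4$. The first term vanishes for $d=k$, and by \eqref{eq:cheb} it is $O(k^4)$ for $d<k$. Each row has at most $2k+1$ nonzero entries, so $\|S_v\|\le Ck^5$.

\emph{Step 2: the trace.} By \eqref{eq:Lij}, $\tr(\Lambda S_v)=2\beta k^2s_k$, where $s_k=\sum_n\langle e_n,T_ke_n\rangle$ converges by \eqref{eq:cheb}. By parity, $s_k=0$ for odd $k$. The sum $\sum_{n\ge1}(4a_n^2-1)$ telescopes to $1+H$, and $a_0=0$. Thus
\[
s_2=\sum_{n\ge0}(2a_n^2+2a_{n+1}^2-1)=1+H-\tfrac12=\beta .
\]
Let $L'=L_{1-t^2}$, which is tridiagonal by \eqref{eq:Lij}. For $k\ge2$,
\[
L'T_k-T_kL'=(1-t^2)T_k'=\tfrac k2(T_{k-1}-T_{k+1}).
\]
The first $n$ diagonal entries of the left side add up to $(L'_{n-1,n}-L'_{n,n-1})t_{n,n-1}$. This is $O(1/n)$ by \eqref{eq:Lij} and \eqref{eq:cheb}. So $s_{k-1}=s_{k+1}$, and $s_k=\beta$ for all even $k\ge2$. On the other hand, $v'(-1)+v'(1)$ equals $-4k^2$ for even $k$ and $0$ for odd $k$. This proves \eqref{eq:inf}.

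\emph{Step 3: integration.} For $r\in[0,1]$ let $\psi_r(t)=(1-r)t+r\psi(t)$, $U_r=U_{\psi_r}$ and $v_r=\partial_r\psi_r/\psi_r'$. Then $\partial_rU_rf=L_{v_r}U_rf$ for smooth $f$, and \eqref{eq:inf} gives
\[
\mathcal E(U_rf)=\mathcal E(f)+\langle f,\Sigma_rf\rangle,\qquad\Sigma_r=\int_0^rU_s^*S_{v_s}U_s\,ds .
\]
The map $U_r$ is an isomorphism of $L^2$ and of $C^\infty(I)$, and $\|f\|^2\le C\mathcal E(f)$. The last identity thus shows that $\mathcal E(U_rf)$ and $\mathcal E(f)$ are comparable, so $U_r$ is also an isomorphism of the Cameron--Martin space. The image of $\G$ under $U_r^{-1}$ has Cameron--Martin form $\mathcal E(U_rf)$. Hence it is the measure \eqref{eq:equiv} with $S=\Sigma_r$. Comparing covariances, we find $(1+\Lambda\Sigma_r)^{-1}\Lambda=U_r^{-1}\Lambda(U_r^*)^{-1}$.

The integrand of $\Sigma_r$ is bounded and weakly continuous, so $\Lambda^{1/2}\Sigma_r\Lambda^{1/2}$ is continuously differentiable in trace norm. Consequently,
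\[
\partial_r\log\det(1+\Lambda\Sigma_r)=\tr\big((1+\Lambda\Sigma_r)^{-1}\Lambda U_r^*S_{v_r}U_r\big)=\tr(\Lambda S_{v_r}).
\]
Since $v_r'(\pm1)=\partial_r\log\psi_r'(\pm1)$, \eqref{eq:inf} yields $\det(1+\Lambda\Sigma_1)^{1/2}=(\psi'(-1)\psi'(1))^{-\beta^2/4}$. By \eqref{eq:G}, the lemma holds with $2q_\psi(f)=\langle f,\Sigma_1f\rangle+\langle f,e_0\rangle^2-\langle U_\psi f,e_0\rangle^2$.
\end{proof}

\subsection{Correlation inequalities}\label{sec:corr}

Let $\xi$ be the symmetric stable L\'evy process of index $2\beta\in(1,2)$. It is recurrent and has jointly continuous local times $\ell^x_t$. With a suitable normalization, its Green function when killed at $z$ is $\frac12(|x-z|^{2H}+|y-z|^{2H}-|x-y|^{2H})$, the covariance of $B_H-B_H(z)$; see \cite{ET,MR}.

Let $\mathcal T_n=2^{-n}\mathbb Z\cap I$. Run with the clock $\sum_{x\in\mathcal T_n}\ell^x$, the process $\xi$ becomes a symmetric Markov chain on $\mathcal T_n$. Denote its generator by $-A$, so that $A$ has zero row sums and nonpositive off-diagonal entries. Deleting the row and column $z$ from $A$ gives the inverse of the above Green matrix. Hence, under $\M$, the vector $(Y(t))_{t\in\mathcal T_n}$ has density proportional to $\exp(-y^\top Ay/2)$.

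The measures used below have the form
\begin{equation}\label{eq:class}
\text{const}\cdot1\{Y(I)\subset D\}\exp\Big(-\int_I|Y(t)-y_0|\,\nu(t)\,dt\Big)\M,
\end{equation}
where $D$ is $\R$, $[0,\infty)$ or $[0,h]$. The \emph{discrete version} of \eqref{eq:class} is obtained by replacing $Y(t)$ in the density by the value of $Y$ at the nearest point of $\mathcal T_n$. The unnormalized densities are dominated by $\exp(-(|Y(0)-y_0|-\osc_IY)^+\int_I\nu)$, where $\osc$ denotes the oscillation. So the discrete versions converge to \eqref{eq:class} in total variation, also after multiplication by a power of $\|Y\|_\infty$. Under a discrete version, the grid values have density proportional to
\begin{equation}\label{eq:grid}
\exp\Big(-\frac12y^\top Ay-\sum_iV_i(y_i)\Big),\qquad V_i:\R\to(-\infty,\infty]\text{ convex}.
\end{equation}
Such laws have the following three properties, which pass to \eqref{eq:class} in the limit.

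\vspace{2mm}
\noindent\textbf{P1:}\ \ Increasing functions of $Y$ are nonnegatively correlated. This is the FKG inequality \cite{KR}, which applies because $A_{ij}\le0$ for $i\ne j$.

\vspace{2mm}
\noindent\textbf{P2:}\ \ $\E F(Y-\E Y)\le\E F(B_H)$ for every continuous convex $F\ge0$ that depends only on increments. Indeed, by Pr\'ekopa's theorem the increments of $Y$ have a log-concave density with respect to those of $B_H$, and for such densities this is Harg\'e's inequality \cite{Har}.

\vspace{2mm}
\noindent\textbf{P3:}\ \ $\PP(p(Y)>x\,\E p(Y))\le Ce^{-cx}$ for every continuous seminorm $p$, with universal $c,C$. This is Borell's lemma for log-concave measures \cite{Bor}.

\subsection{The height of the path}

\begin{lemma}\label{lem:height}
There are $c,C>0$ such that, for all $u\ge2$, all weights $\nu\ge u$ and all $x\ge0$,
\[
\PP_\nu\big(\|Y\|_\infty>u^{-H\gamma}(C\log u+x)\big)\le e^{-cx}.
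\]
\end{lemma}

\begin{proof}
Let $\Q$ be the symmetric probability measure proportional to $\exp(-u\int_I|Y|)\M$. The integral $\int(Y(t)+\varepsilon)\exp(-u\int_I|Y+\varepsilon|)\,d\M$ does not depend on $\varepsilon$. Differentiating at $\varepsilon=0$ gives
\[
u\int_I\E_\Q\big[Y(t)\sgn Y(s)\big]\,ds=1 .
\]
The integrand is nonnegative, by \textbf{P1} and symmetry. Let $J\subset I$ be an interval of length $\delta=u^{-\gamma}$. For $s,t\in J$ we have $Y(t)\sgn Y(s)\ge|Y(t)|-2\osc_JY$, and $\E_\Q\osc_JY\le C\delta^H$ by \textbf{P2}. Restricting the integral to $J$ and using $(u\delta)^{-1}=\delta^H$, we get $\E_\Q|Y(t)|\le C\delta^H$. Hence $\E_\Q\sup_J|Y|\le C\delta^H$. Now apply \textbf{P3} and cover $I$ by at most $3/\delta$ such intervals. With $y_0=C\delta^H\log u$ and $C$ large, we obtain
\[
\Q\big(\|Y\|_\infty>y_0+\delta^Hx\big)\le\tfrac12e^{-cx},\qquad x\ge0 .
\]

Let $\Q^+$ be the law of $Y+y_0$ under $\Q$, conditioned to be nonnegative. The conditioning event has probability at least $\frac12$, so $\Q^+(\sup Y>2y_0+\delta^Hx)\le e^{-cx}$. The density of $\PP_\nu$ with respect to $\Q^+$ is proportional to $\exp(-\int_I(\nu Y-u|Y-y_0|)\,dt)$, which is decreasing in $Y$ because $\nu\ge u$. By \textbf{P1} for $\Q^+$, the same bound holds under $\PP_\nu$.
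\end{proof}

From now on $h=u^{-H\gamma}\log^2u$. Lemma \ref{lem:height} implies that, for all fixed $c,p>0$ and uniformly in $\nu\ge cu$,
\begin{equation}\label{eq:tail}
\E_\nu\big[1+\|Y\|_\infty^2;\ \|Y\|_\infty>ch\big]=O(u^{-p}).
\end{equation}

\subsection{Decay of covariances}\label{sec:decay}

\begin{lemma}\label{lem:cov}
Let $I_1,I_2\subset(-1,1)$ be disjoint compact intervals. For large $u$, all weights $\nu\ge u$ and all $t\in I_1$,
\[
0\le\Cov_\nu\Big(Y(t),\int_{I_2}Y(s)\,ds\Big)\le Cu^{-2-\eta}.
\]
\end{lemma}

In the proof we condition on a noisy copy of $Y$, a device used for other purposes in \cite{BB,LST}, and then iterate as in Dobrushin's contraction argument. The Gaussian bound on covariances in Step 2 is familiar from interface models \cite{DGI}.

\begin{proof}
The lower bound is \textbf{P1}. For the upper bound, \eqref{eq:tail} allows us to condition on $\|Y\|_\infty\le h$. By continuity we may take $t$ dyadic. We work with the grid values $Y=(Y_i)_{i\in\mathcal T_n}$ under the discrete version of the conditioned measure, and let $n\to\infty$ with $u$ fixed. Put $\Delta=2^{-n}$. For $m>0$ to be chosen, let
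\[
\varepsilon=m\Delta,\qquad P=\varepsilon(A+\varepsilon)^{-1},\qquad K_{ij}=\min\{\varepsilon h^2,P_{ij}\}.
\]

\emph{Step 1: the matrix $K$.} The matrix $P$ gives the position of the chain of Section \ref{sec:corr} at an independent exponential time of rate $\varepsilon$. Let $0<r\le1$, and let $\tau(i,r)$ be the exit time of $\xi$ from $[i-r,i+r]$. Then
\[
\sum_{j:|j-i|>r}P_{ij}\le\E\Big[\exp\Big(-m\Delta\sum_{j\in\mathcal T_n}\ell^j_{\tau(i,r)}\Big)\,\Big|\,\xi_0=i\Big].
\]
At least one half of $[i-r,i+r]$ lies in $I$, and the Riemann sums of the local time converge to occupation times. For $\xi$ started at $0$, let $\tau$ be the exit time from $[-1,1]$, and let $\tau^+$ be the time spent in $(0,1]$ before $\tau$. Then $\tau^+>0$ a.s., and $\PP(\tau\le s)\le Cs$ by L\'evy's inequality. Translation invariance, symmetry and scaling give, as $n\to\infty$ and uniformly in $i$,
\begin{align}
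\sum_{j:|j-i|>r}P_{ij}&\le\E\exp(-mr^{2\beta}\tau^+)+o(1),\label{eq:P1}\\
\sum_{j:|j-i|>r}P_{ij}&\le\E\exp(-mr^{2\beta}\tau)+o(1)\le\frac C{mr^{2\beta}}+o(1),\qquad\text{if }[i-r,i+r]\subset I.\label{eq:P2}
\end{align}
Fix $x_0$ with $\E e^{-x_0\tau^+}\le\frac18$, and define $r_0,m$ by $mr_0^{2\beta}=x_0$ and $2r_0mh^2=\frac18$. Then $r_0=Ch^{1/H}\le1$ for large $u$, and $m=ch^{-2\beta/H}$. Use $K_{ij}\le\varepsilon h^2$ for $|j-i|\le r_0$ and \eqref{eq:P1} for the other $j$. For large $n$ this gives
\begin{equation}\label{eq:rows}
\sum_jK_{ij}\le\tfrac12\qquad\text{for all }i.
\end{equation}

\emph{Step 2: conditional covariances.} Let $W=Y+\varepsilon^{-1/2}\zeta$, where $\zeta$ is an independent standard Gaussian vector. We claim that
\begin{equation}\label{eq:cond}
0\le\varepsilon\Cov(Y_i,Y_j\mid W)\le K_{ij}.
\end{equation}
Given $W$, the density of $Y$ is proportional to $\exp(-\frac12y^\top(A+\varepsilon)y-\sum_lV_l(y_l))$, where $V_l$ is linear on $[0,h]$ and infinite elsewhere. This is of the form \eqref{eq:grid}, so the covariances lie in $[0,h^2]$. Now approximate the $V_l$ by convex functions with Lipschitz derivatives, and let $\mathsf C$ be the corresponding covariance matrix. Integration by parts gives $\mathsf C(A+\varepsilon)=\mathrm{Id}-\mathsf D$, where $\mathsf D_{il}=\Cov(Y_i,V_l'(Y_l))\ge0$ by \textbf{P1}. Since $P$ has nonnegative entries, $\varepsilon\mathsf C=P-\mathsf DP\le P$ entrywise. Passing to the limit proves \eqref{eq:cond}.

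\emph{Step 3: iteration.} Define $F_0(y)=y_t$ and $F_{k+1}(y)=\E\,G_k(y+\varepsilon^{-1/2}\zeta)$, where $G_k(W)=\E[F_k(Y)\mid W]$. We show by induction that $0\le\partial_jF_k\le(K^k)_{tj}$. If this holds for $k$, then $F_k(y)$ and $\sum_l(K^k)_{tl}\,y_l-F_k(y)$ are both increasing. By \textbf{P1} and \eqref{eq:cond},
\begin{equation}\label{eq:ind}
0\le\partial_jG_k(W)=\varepsilon\Cov(F_k(Y),Y_j\mid W)\le(K^{k+1})_{tj},
\end{equation}
and averaging over $\zeta$ gives the claim for $k+1$.

We have $\E F_k(Y)=\E Y_t$, and by \eqref{eq:rows} the oscillation of $F_k$ on $[0,h]^{\mathcal T_n}$ is at most $2^{-k}h$. So $F_k(Y)\to\E Y_t$ uniformly. Moreover, $\E[(F_k-F_{k+1})(Y)Y_j]=\E\Cov(F_k(Y),Y_j\mid W)$. Summing over $k$ and using \eqref{eq:ind}, we obtain
\begin{equation}\label{eq:series}
\Cov\Big(Y_t,\Delta\sum_{j\in I_2}Y_j\Big)\le\frac1m\sum_{k\ge1}\sum_{j\in I_2}(K^k)_{tj}.
\end{equation}

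\emph{Step 4: one long step.} Choose $\delta>0$ such that the closed $2\delta$-neighborhood of $I_1$ lies in $I\setminus I_2$. A path of $k$ steps from $t$ to $I_2$ has a first step longer than $\delta/k$, and this step starts within distance $\delta$ of $t$. Apply \eqref{eq:P2} to this step and \eqref{eq:rows} to the others. The $k$th term of the series in \eqref{eq:series} is then at most $Ck^{1+2\beta}2^{-k}/m+o(1)$, and it is also at most $2^{-k}$. By dominated convergence, the upper limit of \eqref{eq:series} as $n\to\infty$ is at most $Cm^{-2}=Ch^{4\beta/H}$. Since $4\beta\gamma=2+2H\gamma$, this is $O(u^{-2-\eta})$.
\end{proof}

\subsection{Derivation of the asymptotics}\label{sec:derive}

Fix $\theta\in\{0,\beta\}$. We call a family of weights $\nu=u\varphi w_\theta$ \emph{admissible} if $\log\varphi$ stays in a bounded subset of $C^\infty(I)$. All estimates below are uniform over such families. Admissible weights satisfy $\nu\ge cu$ and $cu^\gamma\le N(\nu)\le Cu^\gamma$. Put
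\[
\mathcal F(\nu)=-\log Z(\nu)-p_\theta\log\big(u^2\varphi(-1)\varphi(1)\big),
\]
and define a continuous function $f$ on $(0,\infty)$ by $f(N(uw_\theta))=\mathcal F(uw_\theta)$.

\emph{Step 1: only the length matters.} Let $\nu_i=u\varphi_iw_\theta$, $i=0,1$, be admissible and of equal length. Define $\psi$ by
\begin{equation}\label{eq:psi}
\int_{-1}^{\psi(t)}\nu_0^\gamma=\int_{-1}^t\nu_1^\gamma,\qquad\text{so that}\quad\nu_1=(\psi')^{1+H}\,\nu_0\circ\psi .
\end{equation}
Near $-1$, the integral $\int_{-1}^t(\varphi_iw_\theta)^\gamma$ is $(1+t)^{1-\theta\gamma}$ times a smooth positive function. Its power of order $1/(1-\theta\gamma)$ is therefore a smooth local coordinate, and the same holds near $1$. Hence $\psi$ is a $C^\infty$ diffeomorphism of $I$, with $\log\psi'$ bounded in $C^\infty(I)$. By \eqref{eq:psi},
\[
\psi'(\pm1)^{1+H-\theta}=\varphi_1(\pm1)/\varphi_0(\pm1),\qquad (U_\psi Y)[\nu_1]=Y[\nu_0].
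\]
As $U_\psi$ preserves positivity, Lemma \ref{lem:quasi} gives, for measurable $\Phi$ bounded on bounded sets,
\begin{equation}\label{eq:transfer}
Z(\nu_1)\,\E_{\nu_1}\big[\Phi(U_\psi^{-1}Y);\|U_\psi^{-1}Y\|_\infty\le h\big]
=\frac{Z(\nu_0)\,\E_{\nu_0}\big[\Phi(Y)e^{-q_\psi(Y)};\|Y\|_\infty\le h\big]}{(\psi'(-1)\psi'(1))^{\beta^2/4}}.
\end{equation}
For $\Phi=1$ both expectations are $1+O(h^2)$, by \eqref{eq:tail}. Thus $\mathcal F(\nu_1)=\mathcal F(\nu_0)+O(h^2)$. Taking for $\nu_0$ a multiple of $w_\theta$, we conclude that
\begin{equation}\label{eq:length}
\mathcal F(\nu)=f(N(\nu))+O(u^{-\eta})\qquad\text{for admissible }\nu.
\end{equation}

\emph{Step 2: an approximate Cauchy equation.} Let $\chi_1,\chi_2\ge0$ be nonzero smooth functions with compact supports in $(-1,-\frac12)$ and $(\frac12,1)$, respectively. Put
\begin{equation}\label{eq:bumps}
\nu=u(w_\theta+z_1\chi_1+z_2\chi_2),\qquad z_1,z_2\ge0 .
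\end{equation}
Then $N(\nu)=N+x+y$, where $N=N(uw_\theta)$, $x$ depends only on $z_1$, and $y$ depends only on $z_2$. All values $x,y\in[0,2N]$ are attained with $z_1,z_2$ bounded independently of $u$. By \textbf{P1} and Lemma \ref{lem:cov},
\[
\partial_{z_1}\partial_{z_2}\log Z(\nu)=u^2\Cov_\nu(Y[\chi_1],Y[\chi_2])=O(u^{-\eta}).
\]
Integrate this over $[0,z_1]\times[0,z_2]$ and use \eqref{eq:length}. With $\eta'=\eta/\gamma$ we get
\begin{equation}\label{eq:cauchy}
f(N+x+y)-f(N+x)-f(N+y)+f(N)=O(N^{-\eta'}),\qquad 0\le x,y\le2N .
\end{equation}

\emph{Step 3: solving the equation.} Adding the cases $(x,y)=(N,N)$ and $(N,2N)$ gives $f(4N)-3f(2N)+2f(N)=O(N^{-\eta'})$. Write $f(N)=Nf_1(N)+f_0(N)$, where
\[
f_1(N)=\frac{f(2N)-f(N)}N,\qquad f_0(N)=2f(N)-f(2N).
\]
Then $f_1(2N)-f_1(N)=O(N^{-1-\eta'})$ and $f_0(2N)-f_0(N)=O(N^{-\eta'})$. So $f_i(2^jN)$ converges locally uniformly, as $j\to\infty$, to a continuous function $\bar f_i(N)$ with $\bar f_i(2N)=\bar f_i(N)$, and
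\[
f(N)=N\bar f_1(N)+\bar f_0(N)+O(N^{-\eta'}).
\]
Insert this into \eqref{eq:cauchy} at the point $2^j(N,x,x)$ and let $j\to\infty$. The second differences of $N\bar f_1(N)$ must vanish, and then so must those of $\bar f_0$. Both functions are therefore affine, and invariance under doubling forces $\bar f_1$ and $\bar f_0$ to be constant. Together with \eqref{eq:length}, this is the formula of Lemma \ref{lem:main}, with some real number $\mathcal K^{(\theta)}$ in place of $\mathcal K_H$.

\emph{Step 4: the constant.} Let $\nu_*=1+\chi(w-1)$, where $0\le\chi\le1$ is smooth, equals $1$ near $\pm1$ and vanishes on $[-\frac12,\frac12]$. Then $u\nu_*$ is admissible for $\theta=\beta$, and $N(\nu_*)$ can be made arbitrarily close to $N(1)=2$. Since $Z(u\nu_*)\le Z(u)$, we get $\mathcal K^{(0)}\le\mathcal K^{(\beta)}$.

Next let $\chi_0\ge0$ be a nonzero smooth function supported in $[-\frac12,\frac12]$. By \textbf{P1} for the constant weight $u$, applied to $e^{-uY[\nu_*-1]}$ and $e^{-uY[\chi_0]}$,
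\[
\frac{Z(u(\nu_*+\chi_0))}{Z(u\nu_*)}\ge\frac{Z(u(1+\chi_0))}{Z(u)}.
\]
Adding $\chi_0$ increases the length by the same amount on both sides, so $\mathcal K^{(\beta)}\le\mathcal K^{(0)}$. Call the common value $\mathcal K_H$.

Finally, split $I$ into $n$ intervals. The vector of the integrals of $Y$ over them has a bounded density under $\M$, so $Z(u)=O(u^{-n})$. As $n$ is arbitrary, $\mathcal K_H>0$. Lemma \ref{lem:main} is proved.\qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:proofT1}

\subsection{Reduction to the reference measure}\label{sec:reduction}

Let $l=(b-a)/2$. For $t\in I$ put $\bar t=(a+b)/2+lt$ and
\[
g(t)=\frac1{l^H\sigma(\bar t)},\qquad\tilde X(t)=g(t)X(\bar t).
\]
Then $\{\inf X>u\}=\{\tilde X>ug\text{ on }I\}$, and $\tilde X$ satisfies \textbf{C1} and \textbf{C2} on $I$ with $\sigma\equiv1$. Let $\tilde R$ be its covariance operator on $L^2$.

\begin{lemma}\label{lem:red}
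Assume \textbf{C1} and \textbf{C2}. The law of $\tilde X$ equals $D_0e^{-q(Y)}\M$, where $D_0>0$ and $|q(f)|\le C\|f\|^2$. Moreover, $\tilde R\varphi=g$ for some $\varphi\in C^\infty(I)$.
\end{lemma}

\begin{proof}
A smooth symmetric function that vanishes on the diagonal is $(t-s)^2$ times a smooth function. By \textbf{C1} and \eqref{eq:PS}, the kernel of $\tilde R-\Lambda$ is thus
\[
k_1(t,s)+(t-s)^2|t-s|^{2H}k_2(t,s),\qquad k_1,k_2\in C^\infty(I^2).
\]
For $r\in\R$ let $\mathsf H^r$ be the Hilbert space with squared norm $\sum_n(1+n)^{2r}\langle f,e_n\rangle^2$. We claim that $\tilde R-\Lambda$ maps $\mathsf H^r$ boundedly into $\mathsf H^{r+2\beta+2}$.

The kernel $-\frac12(t-s)^2|t-s|^{2H}$ is obtained from the diagonal operator \eqref{eq:PS} by commuting it twice with multiplication by $t$. Put $b_n=a_{n+1}(\lambda_n-\lambda_{n+1})$. The resulting symmetric matrix has entries $2(a_{n+1}b_n-a_nb_{n-1})$ at $(n,n)$, entries $a_{n+2}b_n-a_{n+1}b_{n+1}$ at $(n+2,n)$ and $(n,n+2)$, and zeros elsewhere. These entries are $O(n^{-2\beta-2})$, because $\lambda_n-\lambda_{n+1}=2\beta\lambda_n/(n+1)$ and $a_n=\frac12+O(n^{-2})$. Multiplication by $T_k$ has bandwidth $k$ and entries bounded by $1$, so its norm on $\mathsf H^r$ is at most $C(1+k)^{|r|+1}$. The claim follows by expanding $k_1$ and $k_2$ in the products $T_i(t)T_j(s)$.

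Since $\beta<1$, the symmetric operator $M=\Lambda^{-1}(\tilde R-\Lambda)\Lambda^{-1}$ is bounded on every $\mathsf H^r$. By \textbf{C2}, $\tilde R=\Lambda(1+M\Lambda)$ is injective. So $1+M\Lambda$ is invertible on $L^2$, by the Fredholm alternative. Hence the nonnegative operator $1+\Lambda^{1/2}M\Lambda^{1/2}$ is invertible as well. Its inverse is $1+\Lambda^{1/2}S\Lambda^{1/2}$, where $S=-(1+M\Lambda)^{-1}M$ is bounded and symmetric, and $(1+\Lambda S)^{-1}\Lambda=\tilde R$. By \eqref{eq:G} and \eqref{eq:equiv}, the first assertion holds with $D_0=c_0\det(1+\Lambda M)^{-1/2}$.

Finally, $\varphi=(1+M\Lambda)^{-1}\Lambda^{-1}g\in L^2$ solves $\tilde R\varphi=g$. The relation $\varphi=\Lambda^{-1}g-M\Lambda\varphi$ shows by induction that $\varphi$ belongs to every $\mathsf H^r$, so $\varphi$ is smooth.
\end{proof}

By Lemma \ref{lem:red} and self-similarity, the limit defining $\mathcal D_X$ exists, and
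\begin{equation}\label{eq:D}
\mathcal D_X=2^HD_0=2^Hc_0\det(1+\Lambda M)^{-1/2}.
\end{equation}

Suppose that $\mu_*$ has full support. By \eqref{eq:frostman} and \textbf{C2}, $\sigma_*^{-2}\mu_*$ is the only finite signed measure $\mu$ with $\int R(\cdot,s)\mu(ds)\equiv1$. The equation $\tilde R\varphi=g$ provides such a measure. Hence $\sigma_*^{-2}\mu_*$ has a density $\rho$, and
\begin{equation}\label{eq:rho}
\tilde\rho(t):=l^{1+H}\sigma(\bar t)\rho(\bar t)=\varphi(t)w(t).
\end{equation}
Under \textbf{C3} we have $\varphi w\ge c$. This forces $\varphi>0$ on all of $I$, since $\varphi w$ would tend to zero at an endpoint where $\varphi$ vanishes. Thus $\rho_a,\rho_b\in(0,\infty)$, and
\begin{equation}\label{eq:dict}
\varphi(-1)\varphi(1)=2^{2H}(b-a)\rho_a\rho_b,\qquad N(\tilde\rho)=\int_a^b(\sigma\rho)^\gamma\,dt,\qquad g[\tilde\rho]=\sigma_*^{-2}.
\end{equation}

\subsection{Derivation of the asymptotics}\label{sec:final}

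Since $\Cov(\tilde X(t),\tilde X[\tilde\rho])=g(t)$, the Cameron--Martin formula gives
\[
\PP\Big(\inf_{[a,b]}X>u\Big)=e^{-u^2/(2\sigma_*^2)}\,\E\big[e^{-u\tilde X[\tilde\rho]};\ \tilde X>0\text{ on }I\big].
\]
The event $\{\tilde X[\tilde\rho]>h\}$ contributes at most $e^{-uh}=\exp(-u^\gamma\log^2u)$ to the expectation. By Lemma \ref{lem:main}, this is $O(u^{-\eta})Z(u\tilde\rho)$. By Lemma \ref{lem:red}, and since $\M(\min_IY=0)=0$, the remaining part equals
\[
D_0\,Z(u\tilde\rho)\,\E_{u\tilde\rho}\big[e^{-q(Y)};\ Y[\tilde\rho]\le h\big].
\]
If $Y\ge0$ and $Y[\tilde\rho]\le h$, then $|q(Y)|\le C\|Y\|_\infty Y[w]\le Ch\|Y\|_\infty$. Lemma \ref{lem:height} and \eqref{eq:tail} therefore give
\begin{equation}\label{eq:tv}
\E_{u\tilde\rho}\big|e^{-q(Y)}1\{Y[\tilde\rho]\le h\}-1\big|\le\PP_{u\tilde\rho}(Y[\tilde\rho]>h)+\E_{u\tilde\rho}\big(e^{Ch\|Y\|_\infty}-1\big)=O(u^{-\eta}).
\end{equation}
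Consequently,
\[
\PP\Big(\inf_{[a,b]}X>u\Big)=D_0\,e^{-u^2/(2\sigma_*^2)}Z(u\tilde\rho)\big(1+O(u^{-\eta})\big).
\]
Theorem \ref{thm:main} now follows from Lemma \ref{lem:main} with $\theta=\beta$, together with \eqref{eq:D} and \eqref{eq:dict}.\qed

\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary \ref{cor:fbm}]
Condition \textbf{C1} is clear, \textbf{C2} follows from the spectral representation of fBm, and \textbf{C3} follows from \eqref{eq:fbm}. By \eqref{eq:frostman}, the variable $\int B_H\,d\mu_*$ is independent of the increments of $B_H$ on $[a,b]$. Its law is $N(0,\sigma_*^2)$. So, with respect to $\int\PP(x+B_H|_{[a,b]}\in\cdot)\,dx$, the law of $B_H|_{[a,b]}$ has density $(2\pi\sigma_*^2)^{-1/2}\exp(-(\int f\,d\mu_*)^2/(2\sigma_*^2))$ at $f$. This gives $\mathcal D_X$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:stat}]
The potential $\Pi(t)=\int r(t-s)\mu_*(ds)$ is strictly convex on every gap between two points of the support of $\mu_*$. It also decreases strictly as $t$ moves away from the convex hull of the support. By \eqref{eq:frostman}, the support is therefore $[a,b]$. So $\Pi$ is constant and \eqref{eq:rho} holds with $\varphi\ge0$. It remains to exclude zeros of $\varphi$.

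If $\rho(t)=0$ at an interior point, then $\rho(s)=O((s-t)^2)$. In the integral $\varepsilon^{-2}(\Pi(t+\varepsilon)-2\Pi(t)+\Pi(t-\varepsilon))$, the part with $|s-t|\le\varepsilon$ tends to zero. The remaining part has a positive lower limit, by Fatou's lemma and $r''>0$. This is a contradiction. If $\varphi(1)=0$, then $\rho$ is bounded near $b$, and the same argument applies to $\varepsilon^{-1}(\Pi(b-\varepsilon)-\Pi(b))$, using $r'<0$. The other endpoint is symmetric.
\end{proof}

\section{Proof of Theorem \ref{thm:local}}\label{sec:proofT2}

By the computation of Section \ref{sec:final} and \eqref{eq:tv}, the conditional law of $\tilde X-ug$ is within $O(u^{-\eta})$ of $\PP_{u\tilde\rho}$ in total variation. In view of \eqref{eq:rho}, it suffices to consider, under $\PP_\nu$, the process
\[
\check Y(x)=\delta^{-H}Y(t_0+\delta x),\qquad\delta=\nu(t_0)^{-\gamma}.
\]
Here $\nu$ is admissible with $\theta=\beta$, and $t_0$ stays in a compact subset of $(-1,1)$.

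\subsection{Finite-dimensional distributions}

We first use the length as the time parameter. Let
\[
\hat Y(x)=\nu(t)^{H\gamma}\,Y(t),\qquad\text{where }x=\int_{t_0}^t\nu^\gamma\in(-N_-,N_+),
\]
and $N_-,N_+$ are the lengths of $\nu$ to the left and to the right of $t_0$. Fix a Lipschitz function $\Phi$ on $\R^n$. For $x_1,\dots,x_n$ in a fixed compact set, put
\[
\Theta(\nu,t_0)=\E_\nu\Phi\big(\hat Y(x_1),\dots,\hat Y(x_n)\big).
\]
We make two observations.

First, let $(\nu_0,t_0)$ and $(\nu_1,t_1)$ have the same $N_\pm$. The map $\psi$ in \eqref{eq:psi} then sends $t_1$ to $t_0$. The process $\hat Y$ built from $(U_\psi Y,\nu_1,t_1)$ coincides with the one built from $(Y,\nu_0,t_0)$. On $\{\|Y\|_\infty\le h\}$ we have $\hat Y(x_i)=O(\log^2u)$. So \eqref{eq:transfer} and \eqref{eq:tail} give $\Theta(\nu_1,t_1)=\Theta(\nu_0,t_0)+O(u^{-\eta})$.

Second, let $\nu$ be as in \eqref{eq:bumps}, with bounded $z_1,z_2$, and let $t_0=0$. For large $u$, the definition of $\hat Y(x_i)$ does not involve $z_1,z_2$. The functions $C\sum_iy_i\pm\Phi(y)$ are increasing for large $C$. Hence \textbf{P1} and Lemma \ref{lem:cov} give
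\[
|\partial_{z_k}\Theta(\nu,0)|\le Cu\sum_i\Cov_\nu\big(\hat Y(x_i),Y[\chi_k]\big)\le Cu^{1+H\gamma}u^{-2-\eta}=O(u^{-\eta}).
\]

Now let $(\nu,t_0)$ be any admissible pair. Let $u_0$ be comparable to $u$ and satisfy $N(u_0w)\le2\min(N_-,N_+)$. Adding multiples of $\chi_1$ and $\chi_2$ to $u_0w$, we can match both $N_-$ and $N_+$. The two observations then give
\[
\Theta(\nu,t_0)=\Theta(u_0w,0)+O(u^{-\eta}).
\]
In particular, $\Theta(u'w,0)-\Theta(uw,0)=O(u^{-\eta})$ for $u\le u'\le2u$, so $\Theta(uw,0)$ converges as $u\to\infty$. Therefore $\Theta(\nu,t_0)$ converges to the same limit, uniformly in $\nu$, $t_0$ and the $x_i$.

The choice $\Phi(y)=y$ shows that the means converge, so the variables $\hat Y(x)\ge0$ are tight. They are uniformly integrable by \textbf{P3}. Thus the finite-dimensional distributions of $\hat Y$, and their means, converge to those of a process $\mathcal A_H$ that does not depend on $(\nu,t_0)$. A shift of $x$ amounts to a change of $t_0$, so $\mathcal A_H$ is stationary.

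\subsection{Tightness and the mean}

The processes $\check Y$ and $\hat Y$ differ by a deterministic factor and a deterministic change of time, which converge locally uniformly to $1$ and to the identity. Hence $\E_\nu\check Y(x)\to\E\mathcal A_H(0)$ locally uniformly. By \textbf{P2}, the absolute moments of order $p\ge1$ of the increments of $\check Y-\E_\nu\check Y$ are bounded by those of $B_H$. Kolmogorov's criterion shows that $\check Y$ is tight for locally uniform convergence. So $\mathcal A_H$ has a continuous version, and $\check Y$ converges to it in distribution.

Finally, $z\mapsto\log Z(u(w+z\chi_1))$ is convex near $z=0$, so its asymptotics from Lemma \ref{lem:main} may be differentiated there:
\[
u^{H\gamma}\,\E_{uw}Y[\chi_1]\to\gamma\mathcal K_H\int_Iw^{-H\gamma}\chi_1\,dt .
\]
By the uniform convergence of the means, the left side also tends to $\E\mathcal A_H(0)\int_Iw^{-H\gamma}\chi_1\,dt$. Hence $\E\mathcal A_H(0)=\gamma\mathcal K_H$, and Theorem \ref{thm:local} is proved.\qed

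\end{document}
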